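\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\title{Kalai's $3^d$ conjecture in general position\\ and for sections of simplicial polytopes}
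\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalai conjectured that a centrally symmetric $d$-polytope has at least $3^d$ nonempty faces.
We prove this for every polytope built from symmetric simple and simplicial polytopes by products and polarity, together with sections, projections, intersections, convex hulls and Minkowski sums in general position, performed in any order.
With no assumption of general position, we prove that every central section of a symmetric simplicial polytope has at least as many faces of each dimension as the cross-polytope.
Both results extend a bound of Stanley. They are proved by coloring the faces at random and applying the Borsuk--Ulam theorem.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The Hanner polytopes are expected to be the smallest symmetric polytopes in three senses: volume product, number of flags, and number of faces.
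The first of these is Mahler's conjecture~\cite{Mahler}, and Guberman~\cite{Guberman} recently showed that local minimality of the volume product restricts the face structure of a polytope.
Since then, OpenAI has announced a proof of the symmetric Mahler conjecture~\cite{OpenAI}, and Winter~\cite{Winter} has shown that it implies the statement about flags.
The statement about faces is Kalai's $3^d$ conjecture, and it remains open.
Here we prove it, with the exact bound, for two large families of polytopes.
Our arguments do not use the results just mentioned.

The rest of this section reviews the conjecture and states Theorems~\ref{thm:general-position} and~\ref{thm:sections}.
Section~\ref{sec:preliminaries} develops the random colorings on which both theorems rest, and its central result is Proposition~\ref{prop:sum}.
Section~\ref{sec:proofs} contains the proofs of the theorems, followed by a statement that combines them.

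\subsection{Kalai's Conjecture}

A polytope $K\subset\R^d$ is \textbf{symmetric} if $K=-K$. Unless it appears as a face, a polytope is regarded as a full-dimensional subset of its linear span, and has dimension at least $1$.
We write $f_k(K)$ for the number of $k$-dimensional faces and
\[
    s(K)=f_0(K)+f_1(K)+\dots+f_d(K)
\]
for the number of nonempty faces, $K$ included.
The \textbf{Hanner polytopes} are those obtained from the segment $[-1,1]$ by products $A\times B$ and polarity $K\mapsto K^\circ$.
Since $s(A\times B)=s(A)s(B)$ and $s(K^\circ)=s(K)$, a Hanner polytope of dimension $d$ has exactly $3^d$ nonempty faces.

\begin{conjecture}[Kalai~\cite{Kalai}]\label{conj:kalai}
    Every symmetric $d$-polytope $K$ satisfies $s(K)\ge 3^d$.
\end{conjecture}

In 1982, B\'ar\'any and Lov\'asz~\cite{BL} deduced from the Borsuk--Ulam theorem that a symmetric simplicial $d$-polytope has at least $2^d$ facets.
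In 1987, Stanley~\cite{Stanley} used commutative algebra to bound all face numbers of such polytopes. His bounds give Conjecture~\ref{conj:kalai} for simplicial polytopes, and by polarity for simple ones.
Kalai stated the conjecture in 1989.
In 2006, A'Campo-Neuen~\cite{ACampo} extended Stanley's inequalities to the toric $h$-vector of an arbitrary symmetric polytope, but this vector does not determine the face numbers.
In 2009, Sanyal, Werner and Ziegler~\cite{SWZ} proved the conjecture for $d\le4$ and disproved two stronger forms of it.
In 2013, Freij, Henze, Schmitt and Ziegler~\cite{FHSZ} proved it for Hansen polytopes of split graphs.
More recently it was proved for unconditional polytopes by Chambers and Portnoy~\cite{CP} and by Sanyal and Winter~\cite{SW}, who also treated locally anti-blocking polytopes.
For zonotopes it is elementary~\cite{SW}.

We add a third operation to the two that generate the Hanner polytopes.

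\begin{definition}\label{def:class}
    A nonzero linear subspace $E$ is in \textbf{general position} with respect to a symmetric polytope $K$ if every face of $K$ that meets $E$ has a relative interior point in $E$.
    Let $\cG$ be the smallest class of symmetric polytopes that contains $[-1,1]$ and is closed under linear isomorphisms, products, polarity, and sections by subspaces in general position.
\end{definition}

Almost every subspace is in general position (Lemma~\ref{lem:generic}). Our first result is the following.

\begin{theorem}\label{thm:general-position}
    Every $d$-polytope $K\in\cG$ satisfies $s(K)\ge3^d$. Moreover:
    \begin{enumerate}[label=\textit{(\roman*)}]
        \item $\cG$ contains all Hanner polytopes and all symmetric polytopes that are simple or simplicial.
        \item If $K\subset\R^n$ belongs to $\cG$ and $1\le d\le n$, then for almost every $d$-dimensional subspace $E$, the section of $K$ by $E$ and the orthogonal projection of $K$ onto $E$ belong to $\cG$.
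        \item If $A,B\subset\R^d$ belong to $\cG$, then for almost every $T\in GL_d(\R)$ so do
        \[
            A\cap TB,\qquad \Conv(A\cup TB),\qquad A+TB.
        \]
    \end{enumerate}
\end{theorem}

The bound is attained by every Hanner polytope.
General position does not lead back to the setting of Stanley's theorem: already a generic hyperplane section of a product of two octahedra is neither simple nor simplicial.

We stress that Conjecture~\ref{conj:kalai} is not proved here in full.
Every symmetric polytope is a section of a cube, so the conjecture is equivalent to the first sentence of Theorem~\ref{thm:general-position} with the words ``in general position'' removed from the definition of $\cG$.
They cannot be removed by a limiting argument, because faces may be lost in the limit.

\subsection{Sections of Simplicial Polytopes}

When the polytope being cut is simplicial, we can allow every subspace, and we can bound each face number separately.

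\begin{theorem}\label{thm:sections}
    Let $Q\subset\R^n$ be a symmetric simplicial polytope, let $E\subset\R^n$ be any linear subspace of dimension $d\ge1$, and let $K=Q\cap E$. Then
    \[
        f_{k-1}(K)\ge 2^k\binom dk\qquad\text{for } 1\le k\le d.
    \]
    In particular $s(K)\ge3^d$, with equality if and only if $K$ is linearly isomorphic to the cross-polytope.
\end{theorem}

For $E=\R^n$ these inequalities are due to Stanley~\cite{Stanley}.
For other subspaces, $K$ can be far from simplicial. In fact any polytope can occur as one of its facets, since every polytope is an affine section of a simplex.
The polar statement is as follows.

\begin{corollary}\label{cor:projections}
    Let the $d$-polytope $K$ be a linear image of a symmetric simple polytope, for example an arbitrary Minkowski sum of symmetric simple polytopes of any dimensions.
    Then $K$ has at least as many faces of each dimension as the $d$-cube.
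    In particular $s(K)\ge3^d$, with equality only for parallelepipeds.
\end{corollary}

The two theorems have a common proof strategy.
Color the proper faces with two colors so that opposite faces get opposite colors.
The Borsuk--Ulam theorem then produces a chain of $d$ faces whose colors alternate.
We construct a random coloring for which, roughly speaking, the expectation of $3^\ell$ is at most the number of faces, where $\ell$ is the length of a longest alternating chain.

Alternating chains come from Ky Fan's lemma~\cite{Fan}, and labeling a signed set by the sign of an extreme element is standard in arguments of that kind; see~\cite{Matousek}.
The idea of counting faces by means of the Borsuk--Ulam theorem is due to B\'ar\'any and Lov\'asz~\cite{BL}.
The new ingredients are the moment bounds in Proposition~\ref{prop:sum} and Proposition~\ref{prop:binomial}.

\section{Preliminary facts}\label{sec:preliminaries}

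\subsection{Duality}\label{sec:duality}
We use the basic theory of faces as presented in~\cite[Lecture 2]{Ziegler}.
For a symmetric polytope $K$, let $\cF(K)$ be the set of its nonempty proper faces, ordered by inclusion, so that $\#\cF(K)=s(K)-1$.
A subset of $\cF(K)$ is a \textbf{down-set} if it is closed under passing to smaller elements of $\cF(K)$, and an \textbf{up-set} if it is closed under passing to larger ones.

The polar of $K$ is $K^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in K\}$.
There is an order-reversing bijection $\cF(K)\to\cF(K^\circ)$ that commutes with $F\mapsto-F$.
Polarity exchanges simple and simplicial polytopes.
For a subspace $E$, the polar of $K\cap E$ within $E$ is the orthogonal projection of $K^\circ$ onto $E$.

The \textbf{direct sum} of two symmetric polytopes is
\[
    A\oplus B=\Conv\bigl((A\times\{0\})\cup(\{0\}\times B)\bigr)=(A^\circ\times B^\circ)^\circ.
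\]
Its nonempty proper faces are the sets $\Conv((F\times\{0\})\cup(\{0\}\times G))$, where $F\in\cF(A)\cup\{\emptyset\}$ and $G\in\cF(B)\cup\{\emptyset\}$ are not both empty.
We denote this face by $(F,G)$. These pairs are ordered coordinatewise, and $-(F,G)=(-F,-G)$.

\subsection{Sections of polytopes}\label{sec:sections}
Let $Q\subset\R^n$ be a symmetric polytope and $E$ a nonzero subspace.
The \textbf{carrier} $\widehat F$ of a face $F\in\cF(Q\cap E)$ is the smallest face of $Q$ that contains it.
It satisfies $F=\widehat F\cap E$ and $\relint F\subset\relint\widehat F$.
The map $F\mapsto\widehat F$ commutes with negation, and is an order isomorphism
\begin{equation}\label{eq:carrier}
    \cF(Q\cap E)\cong\{G\in\cF(Q):E\cap\relint G\ne\emptyset\}.
\end{equation}
If $E$ is in general position, then the right side consists of all proper faces that meet $E$. It is therefore an up-set of $\cF(Q)$.

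\begin{lemma}\label{lem:generic}
    For $1\le d\le n$, almost every $d$-dimensional subspace of $\R^n$ is in general position with respect to $Q$.
\end{lemma}

\begin{proof}
    For almost every $E$, each $G\in\cF(Q)$ satisfies $E\cap\lin G=\{0\}$ or $E+\lin G=\R^n$. Fix such an $E$.
    The face $Q$ has the interior point $0\in E$.
    Suppose that a proper face $G$ meets $E$ at a point $p$, and let $G_0\subset G$ be the face with $p\in\relint G_0$.
    Since $p\neq0$, we have $E+\lin G_0=\R^n$.

    Choose $g\in\relint G$ and write $g=e+u$ with $e\in E$ and $u\in\lin G_0$.
    For large $\lambda$ we have $\lambda p-u\in\cone G_0$. Hence the point
    \[
        \lambda p+e=g+(\lambda p-u)
    \]
    lies both in $E$ and in $\relint(\cone G)$. A positive multiple of it lies in $E\cap\relint G$.
\end{proof}

Now suppose that $Q$ is simplicial and that $E$ is arbitrary.
For $F\in\cF(Q\cap E)$, define the \textbf{support} $\supp F$ to be the vertex set of the simplex $\widehat F$, and put $\supp\emptyset=\emptyset$.
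The support is monotone under inclusion, and $\supp(-F)=-\supp F$.
No support contains two opposite vertices, because a proper face does not contain the origin.

\begin{lemma}\label{lem:cover}
    Let $Q$ be simplicial and let $q$ be a vertex of $Q$. Let $F\in\cF(Q\cap E)\cup\{\emptyset\}$ satisfy $q\notin\supp F$.
    Suppose that $G\in\cF(Q\cap E)$ is minimal subject to $G\supset F$ and $q\in\supp G$.
    Then $F$ is a facet of $G$, and it is the only facet of $G$ whose support omits $q$.
\end{lemma}

Here the empty set counts as the only facet of a vertex.

\begin{proof}
    Let $S$ be the facet of the simplex $\widehat G$ opposite to $q$.
    Then $S\cap E$ is a face of $G$ different from $G$, and a face of $G$ omits $q$ from its support exactly when it is contained in $S\cap E$.
    So $S\cap E$ is the only possible facet of $G$ whose support omits $q$.

    The face $F\ne G$ is contained in at least one facet of $G$, and it is the intersection of all facets of $G$ that contain it.
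    By the minimality of $G$, the support of each of these facets omits $q$.
    Hence there is exactly one of them, and it equals $F$.
\end{proof}

\subsection{Colorings and alternating chains}\label{sec:colorings}
A \textbf{coloring} of a symmetric polytope $K$ is a map $c:\cF(K)\to\{+1,-1\}$ with $c(-F)=-c(F)$.
For a sign $\sigma$, a chain $F_1\subsetneq\dots\subsetneq F_\ell$ in $\cF(K)$ is \textbf{$\sigma$-alternating} if
\[
    c(F_i)=\sigma(-1)^{i-1}\qquad\text{for }1\le i\le\ell.
\]
Its length is $\ell$, and the empty chain is allowed.
The next lemma is a special case of Ky Fan's lemma~\cite{Fan}. It is the only topological input of the paper.

\begin{lemma}\label{lem:fan}
    For every coloring of a symmetric $d$-polytope and every sign $\sigma$, there is a $\sigma$-alternating chain of length $d$.
\end{lemma}

\begin{proof}
    Let $C=\Conv(\pm e_1,\dots,\pm e_d)$.
    Send the barycenter of each $F\in\cF(K)$ to $c(F)e_{\dim F+1}$, and extend affinely over the simplices of the barycentric subdivision of $\partial K$.
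    The faces in a chain have different dimensions, so this defines an odd continuous map $g:\partial K\to\partial C$.

    If $g$ missed a point $z\in\partial C$, it would also miss $-z$.
    Its composition with the projection onto $z^\perp$ would then be an odd map from a $(d-1)$-sphere to $\R^{d-1}$ without a zero, contrary to the Borsuk--Ulam theorem.
    So $g$ takes the value $z=\frac{\sigma}{d}(1,-1,1,\dots)$.
    A simplex containing a preimage of $z$ corresponds to the required chain.
\end{proof}

Our inductions involve parts of $\cF(K)$ as well as the whole of it.
For $F\subset G$ in $\cF(K)$, let $[F,G]$ be the interval of all faces between $F$ and $G$.

\begin{definition}
    A \textbf{frame} of $K$ is a family $\cI$ of intervals of $\cF(K)$ that is closed under passing to subintervals. We write
    \[
        V(\cI)=\{F:[F,F]\in\cI\},\qquad|\cI|=\#V(\cI).
    \]
    A \textbf{lower frame} is the family of all intervals contained in some down-set.
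\end{definition}

A chain $F_1\subsetneq\dots\subsetneq F_\ell$ \textbf{lies in} $\cI$ if $\ell=0$ or $[F_1,F_\ell]\in\cI$. All of its subchains then lie in $\cI$ too.
Given a coloring $c$, let $\alt^\sigma(\cI)$ be the largest length of a $\sigma$-alternating chain lying in $\cI$, and define
\begin{equation}\label{eq:phi}
    \Phi_c(\cI)=\frac{3^{\alt^+(\cI)}+3^{\alt^-(\cI)}}{2}=1+\sum_{\sigma=\pm1}\ \sum_{j=1}^{\alt^\sigma(\cI)}3^{j-1}.
\end{equation}

\begin{definition}\label{def:tame}
    A symmetric polytope is \textbf{tame} if it has a random coloring $c$ such that
    \begin{equation}\label{eq:tame}
        \E\,\Phi_c(\cI)\le|\cI|+1
    \end{equation}
    for every frame $\cI$.
    It is \textbf{tame from below} if it has a random coloring that satisfies \eqref{eq:tame} for every lower frame.
\end{definition}

It matters that a single random coloring serves all the frames. This will allow us to apply \eqref{eq:tame} to frames that are random but independent of $c$.

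\begin{lemma}\label{lem:tame-implies}
    If a symmetric $d$-polytope $K$ is tame from below, and in particular if it is tame, then $s(K)\ge3^d$.
\end{lemma}

\begin{proof}
    Let $\cI$ consist of all intervals of $\cF(K)$. This is a lower frame with $|\cI|+1=s(K)$.
    By Lemma~\ref{lem:fan}, $\Phi_c(\cI)=3^d$ for every coloring $c$.
\end{proof}

\begin{lemma}\label{lem:polar}
    If $K$ is tame, then so is $K^\circ$.
\end{lemma}

\begin{proof}
    Transport colorings and frames along the bijection $\cF(K)\to\cF(K^\circ)$.
    This preserves $|\cI|$ and reverses chains, so it suffices to check that $\Phi_c(\cI)$ is unchanged.

    Let $\ell=\max(\alt^+(\cI),\alt^-(\cI))$, a number that is unaffected by reversal.
    If $\ell=0$, then $\Phi_c(\cI)=1$.
    Otherwise, deleting the first term of a longest chain shows that both $\alt^+(\cI)$ and $\alt^-(\cI)$ are at least $\ell-1$.
    So $\Phi_c(\cI)=3^\ell$ if both colors occur as the first color of an alternating chain of length $\ell$ lying in $\cI$, and $\Phi_c(\cI)=2\cdot3^{\ell-1}$ if not.
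    The last color of such a chain is $(-1)^{\ell-1}$ times its first color. Hence this alternative is also unaffected by reversal.
\end{proof}

\begin{lemma}\label{lem:restrict}
    Let $K$ and $L$ be symmetric polytopes. Suppose that $\cF(L)$ is order isomorphic to a subset $U\subset\cF(K)$, by a map that commutes with negation.
    \begin{enumerate}[label=\textit{(\roman*)}]
        \item If $U$ is an up-set and $K$ is tame, then $L$ is tame.
        \item If $U$ is a down-set and $K$ is tame from below, then $L$ is tame from below.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Restrict the random coloring of $K$ to $U$.
    In both cases every interval of $U$ is an interval of $\cF(K)$.
    Thus a frame of $L$ is a frame of $K$ with the same values of $|\cI|$ and $\Phi_c(\cI)$.
    In the second case, a lower frame of $L$ is a lower frame of $K$.
\end{proof}

\subsection{Direct sums}\label{sec:sums}
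There are two natural ways to color a face $(F,G)$ of a direct sum: use the color of $F$ whenever $F$ is nonempty, or use the color of $G$ whenever $G$ is nonempty.
Each of them can violate \eqref{eq:tame}. We show that the inequality is restored when a fair coin decides between them.

\begin{proposition}\label{prop:sum}
    If $A$ and $B$ are tame, then $A\oplus B$ is tame.
    If $A$ and $B$ are tame from below, then $A\oplus B$ is tame from below.
\end{proposition}

\begin{proof}
    Let $c_A$ and $c_B$ be random colorings as in Definition~\ref{def:tame}, and let $\eps$ be a uniform random sign, all three independent.
    Define a coloring of $A\oplus B$ by
    \[
        c_1(F,G)=\begin{cases}\eps\, c_A(F)&\text{if }F\ne\emptyset,\\ c_B(G)&\text{if }F=\emptyset.\end{cases}
    \]
    Define $c_2$ in the same way with the roles of $A$ and $B$ exchanged.
    Let $c$ be $c_1$ or $c_2$ according to an independent fair coin.

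    Fix a frame $\cI$ of $A\oplus B$, and set
    \begin{gather*}
        X=\{F:(F,\emptyset)\in V(\cI)\},\qquad Y=\{G:(\emptyset,G)\in V(\cI)\},\\
        M=\{(F,G)\in V(\cI):F\ne\emptyset\text{ and }G\ne\emptyset\}.
    \end{gather*}
    Then $|\cI|=\#X+\#Y+\#M$. We will prove that
    \begin{equation}\label{eq:one-sided}
    \begin{split}
        \E\,\Phi_{c_1}(\cI)\le1+\#X+\#Y&+\#\{(F,G)\in M:F\notin X\}\\
        &+\#\{(F,G)\in M:G\in Y\}.
    \end{split}
    \end{equation}
    In the corresponding bound for $c_2$, the last two conditions become $G\notin Y$ and $F\in X$.
    Every element of $M$ satisfies exactly two of these four conditions.
    So the average of the two bounds is $\E\,\Phi_c(\cI)\le1+|\cI|$, as required.

    In the proof of \eqref{eq:one-sided}, alternation refers to $c_A$ in $\cF(A)$, to $c_B$ in $\cF(B)$, and to $c_1$ in $\cF(A\oplus B)$.

    \medskip
    \noindent\textit{Step 1: frames of the summands.}
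    For $G\in\cF(B)\cup\{\emptyset\}$, define
    \[
        \cA_G=\bigl\{[F,F']\subset\cF(A):[(F,G),(F',G)]\in\cI\bigr\},\qquad\cA=\bigcup_G\cA_G.
    \]
    These are frames of $A$. They do not depend on the colorings, and they satisfy
    \begin{equation}\label{eq:sizes}
    \begin{split}
        |\cA|&\le\#X+\#\{(F,G)\in M:F\notin X\},\\
        \sum_{G\in Y}|\cA_G|&=\#\{(F,G)\in M:G\in Y\}.
    \end{split}
    \end{equation}

    Let $\cB_0$ be the family of intervals $[H,H']\subset\cF(B)$ with $[(\emptyset,H),(\emptyset,H')]\in\cI$.
    For $j\ge1$ and a sign $\tau$, let $\cB_j^\tau$ be the family of intervals $[H,H']\subset\cF(B)$ for which there is a $\tau$-alternating chain $F_1\subsetneq\dots\subsetneq F_j$ in $\cF(A)$ with
    \[
        [(\emptyset,H),(F_j,H')]\in\cI.
    \]
    All of these are frames of $B$, because $\cI$ is closed under subintervals.
    They may depend on $c_A$, but they do not depend on $c_B$ or $\eps$.
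    If $[(\emptyset,H),(F_j,H)]\in\cI$, then $H\in Y$ and $[F_1,F_j]\in\cA_H$. Hence
    \begin{equation}\label{eq:B-sizes}
        |\cB_0|=\#Y,\qquad|\cB_j^\tau|\le\#\{H\in Y:\alt^\tau(\cA_H)\ge j\}.
    \end{equation}
    If $\cI$ is a lower frame, then so are all the frames defined in this step.
    The remaining steps therefore prove both assertions of the proposition.

    \medskip
    \noindent\textit{Step 2: a pointwise bound.}
    Fix a sign $\sigma$ and write $b_j^\tau=\alt^\sigma(\cB_j^\tau)$. We claim that
    \begin{equation}\label{eq:pointwise}
        3^{\alt^\sigma(\cI)}\le3^{\alt^\sigma(\cB_0)}+\sum_{\tau=\pm1}\ \sum_{j=1}^{\alt^\tau(\cA)}2\cdot3^{j-1}\cdot3^{b_j^\tau}\cdot\one\bigl[\eps\tau=\sigma(-1)^{b_j^\tau}\bigr].
    \end{equation}
    Call a face $(F,G)$ \emph{upper} if $F\ne\emptyset$. The upper terms of a chain come after all of its other terms.
    Let $L_j$ be the largest length of a $\sigma$-alternating chain that lies in $\cI$ and has at most $j$ upper terms.
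    Then $L_0=\alt^\sigma(\cB_0)$, and $L_j=\alt^\sigma(\cI)$ for large $j$.
    Deleting the last term of a chain shows that $L_j-L_{j-1}\in\{0,1\}$.

    Suppose that $L_j=L_{j-1}+1$. A chain realizing $L_j$ then has exactly $j$ upper terms, so it has the form
    \[
        (\emptyset,H_1),\ \dots,\ (\emptyset,H_i),\ (F_1,G_1),\ \dots,\ (F_j,G_j),\qquad i+j=L_j.
    \]
    Consecutive terms have different colors. Thus $F_1\subsetneq\dots\subsetneq F_j$ is a $\tau$-alternating chain, where $\tau=c_A(F_1)$, and
    \[
        \eps\tau=\sigma(-1)^i.
    \]
    We have $[F_1,F_j]\in\cA_{G_1}$, so $j\le\alt^\tau(\cA)$.
    If $i\ge1$, then $[(\emptyset,H_1),(F_j,H_i)]\in\cI$ because $H_i\subset G_j$, and so $[H_1,H_i]\in\cB_j^\tau$.
    In all cases, therefore, $b_j^\tau\ge i$.

    In fact $b_j^\tau=i$.
    Otherwise there would be a $\sigma$-alternating chain $H'_1\subsetneq\dots\subsetneq H'_{i+1}$ and a $\tau$-alternating chain $F'_1\subsetneq\dots\subsetneq F'_j$ with $[(\emptyset,H'_1),(F'_j,H'_{i+1})]\in\cI$.
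    Consider the chain
    \[
        (\emptyset,H'_1),\ \dots,\ (\emptyset,H'_{i+1}),\ (F'_2,H'_{i+1}),\ \dots,\ (F'_j,H'_{i+1}).
    \]
    It lies in $\cI$. It is $\sigma$-alternating, because its first upper term, if there is one, has position $i+2$ and color $-\eps\tau=\sigma(-1)^{i+1}$.
    It has length $i+j=L_j$ and only $j-1$ upper terms. This contradicts $L_{j-1}<L_j$.

    It follows that $3^{L_j}-3^{L_{j-1}}=2\cdot3^{j-1}\cdot3^{b_j^\tau}$, and that this number appears in \eqref{eq:pointwise} as the term indexed by $(\tau,j)$.
    Summing over the indices $j$ at which $L_j$ increases gives \eqref{eq:pointwise}.

    \medskip
    \noindent\textit{Step 3: taking expectations.}
    Given $c_A$ and $c_B$, each indicator in \eqref{eq:pointwise} has expectation $\frac12$, and nothing else on the right side depends on $\eps$.
    Averaging also over $\sigma$, we get
    \[
        \E\bigl[\Phi_{c_1}(\cI)\mid c_A,c_B\bigr]\le\Phi_{c_B}(\cB_0)+\sum_{\tau=\pm1}\ \sum_{j=1}^{\alt^\tau(\cA)}3^{j-1}\,\Phi_{c_B}(\cB_j^\tau).
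    \]
    Given $c_A$, the frames on the right are fixed, and we may apply \eqref{eq:tame} to $c_B$. This yields
    \begin{align*}
        \E\bigl[\Phi_{c_1}(\cI)\mid c_A\bigr]
        &\le|\cB_0|+1+\sum_{\tau=\pm1}\ \sum_{j=1}^{\alt^\tau(\cA)}3^{j-1}\bigl(|\cB_j^\tau|+1\bigr)\\
        &\le\Phi_{c_A}(\cA)+\sum_{H\in Y}\Phi_{c_A}(\cA_H),
    \end{align*}
    where the second line uses \eqref{eq:B-sizes} and the last expression in \eqref{eq:phi}.
    Finally, applying \eqref{eq:tame} to $c_A$ gives
    \[
        \E\,\Phi_{c_1}(\cI)\le|\cA|+1+\sum_{H\in Y}\bigl(|\cA_H|+1\bigr).
    \]
    Together with \eqref{eq:sizes}, this is \eqref{eq:one-sided}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:general-position} and~\ref{thm:sections}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general-position}]
    We show that every polytope in $\cG$ is tame. The inequality then follows from Lemma~\ref{lem:tame-implies}.

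    Give the two endpoints of $[-1,1]$ opposite colors.
    A frame with $|\cI|=0$, $1$ or $2$ has $\Phi_c(\cI)=1$, $2$ or $3$ respectively, so the segment is tame.
    Tameness is clearly invariant under linear isomorphisms.
    It is preserved by polarity, by Lemma~\ref{lem:polar}.
    It is preserved by products, by Proposition~\ref{prop:sum} and the identity $A\times B=(A^\circ\oplus B^\circ)^\circ$.
    It is preserved by sections in general position, by \eqref{eq:carrier} and Lemma~\ref{lem:restrict}\textit{(i)}.
    Hence every member of $\cG$ is tame.

    \textit{(i)} Hanner polytopes belong to $\cG$ by definition.
    Let
    \[
        K=\{x\in\R^d:|\langle b_i,x\rangle|\le1\text{ for }1\le i\le n\}
    \]
    be simple, with one index for each pair of opposite facets.
    The map $x\mapsto(\langle b_i,x\rangle)_{i\le n}$ identifies $K$ with a section $[-1,1]^n\cap E$.
    A face of the cube is given by a set of equations $y_i=\pm1$, and it meets $E$ exactly when the corresponding facets of $K$ have a common point.
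    Since $K$ is simple, there is then a point of $K$ that lies on these facets and on no others.
    Its image is in the relative interior of the given face of the cube.
    So $E$ is in general position, and $K\in\cG$. Simplicial polytopes follow by polarity.

    \textit{(ii)} For sections this is Lemma~\ref{lem:generic}.
    The projection of $K$ onto $E$ is the polar of $K^\circ\cap E$, so the same lemma applies.

    \textit{(iii)} There are linear isomorphisms
    \begin{align*}
        A\cap TB&\cong(A\times B)\cap\{(x,T^{-1}x):x\in\R^d\},\\
        \Conv(A\cup TB)^\circ&\cong(A^\circ\times B^\circ)\cap\{(y,T^{*}y):y\in\R^d\},\\
        (A+TB)^\circ&\cong(A\times B)^\circ\cap\{(y,T^{*}y):y\in\R^d\}.
    \end{align*}
    Graphs of linear maps form a coordinate chart of the Grassmannian of $d$-dimensional subspaces of $\R^{2d}$.
    By Lemma~\ref{lem:generic}, the three sections are in general position for almost every $T$.
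\end{proof}

For Theorem~\ref{thm:sections}, the set \eqref{eq:carrier} need not be an up-set, and Lemma~\ref{lem:restrict} is not available. We use Lemma~\ref{lem:cover} instead.

Let $Q$ be a symmetric simplicial polytope with vertices $\pm q_1,\dots,\pm q_m$, and let $K=Q\cap E$.
Let $\eps_1,\dots,\eps_m$ be independent uniform signs.
For $F\in\cF(K)$, take the largest $i$ such that $\supp F$ contains $q_i$ or $-q_i$, and set
\[
    c(F)=\begin{cases}\eps_i&\text{if }q_i\in\supp F,\\-\eps_i&\text{if }-q_i\in\supp F.\end{cases}
\]
This is a random coloring of $K$.
For a down-set $D\subset\cF(K)$, write $\alt^\sigma(D)$ for the largest length of a $\sigma$-alternating chain contained in $D$.
For $k\ge1$, write $n_k(D)$ for the number of $(k-1)$-dimensional faces in $D$, and put $n_0(D)=1$ to account for the empty face.

\begin{proposition}\label{prop:binomial}
    For every down-set $D\subset\cF(K)$, every sign $\sigma$ and every $k\ge0$,
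    \[
        \E\binom{\alt^\sigma(D)}{k}\le2^{-k}\,n_k(D).
    \]
    In particular, $K$ is tame from below.
\end{proposition}

\begin{proof}
    We use induction on the least $i$ such that the supports of all faces in $D$ are contained in $\{\pm q_1,\dots,\pm q_i\}$.
    If $i=0$, then $D$ is empty and the claim is clear. It is also clear for $k=0$. So let $i,k\ge1$.

    For $q\in\{q_i,-q_i\}$, let $D_q$ be the set of faces in $D$ whose support contains $q$.
    All faces in $D_q$ have the same color $c_q$, where $c_{q_i}=\eps_i$ and $c_{-q_i}=-\eps_i$.
    Let $D_0=D\setminus(D_{q_i}\cup D_{-q_i})$, and let $N_q$ be the set of faces in $D_0$ that are contained in a face of $D_q$.
    The sets $D_0$ and $N_q$ are down-sets to which the induction hypothesis applies, and their colors do not depend on $\eps_i$.
    Below, sums over $q$ run over those $q\in\{q_i,-q_i\}$ with $D_q\ne\emptyset$.

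    Fix such a $q$. For each $F\in N_q\cup\{\emptyset\}$, choose a minimal face $G\in D_q$ containing $F$.
    Since $D$ is a down-set, $G$ is minimal in the sense of Lemma~\ref{lem:cover}.
    Hence $\dim G=\dim F+1$, and $G$ determines $F$. Consequently
    \begin{equation}\label{eq:injection}
        n_k(D_0)+\sum_q n_{k-1}(N_q)\le n_k(D).
    \end{equation}

    Now consider an alternating chain in $D$. If one of its terms belongs to $D_q$, then so do all later terms.
    These all have the same color, so only the last term of the chain can lie outside $D_0$.
    Writing $a=\alt^\sigma(D_0)$, we conclude that $\alt^\sigma(D)\in\{a,a+1\}$.
    If $\alt^\sigma(D)=a+1$, then a longest chain ends in some $D_q$ and its first $a$ terms lie in $N_q\subset D_0$.
    For this $q$ we have $\alt^\sigma(N_q)=a$ and $c_q=\sigma(-1)^a$.
    Pascal's rule therefore gives, in both cases,
    \[
        \binom{\alt^\sigma(D)}{k}\le\binom{\alt^\sigma(D_0)}{k}+\sum_q\binom{\alt^\sigma(N_q)}{k-1}\one\bigl[c_q=\sigma(-1)^{\alt^\sigma(N_q)}\bigr].
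    \]
    Given $\eps_1,\dots,\eps_{i-1}$, each indicator has expectation $\frac12$.
    By the induction hypothesis and \eqref{eq:injection},
    \[
        \E\binom{\alt^\sigma(D)}{k}\le2^{-k}n_k(D_0)+\sum_q\frac12\cdot2^{-(k-1)}n_{k-1}(N_q)\le2^{-k}n_k(D).
    \]
    This completes the induction.
    Multiplying by $2^k$ and summing over $k$ gives $\E\,3^{\alt^\sigma(D)}\le\#D+1$, so $K$ is tame from below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
    Take $D=\cF(K)$ in Proposition~\ref{prop:binomial}.
    By Lemma~\ref{lem:fan}, $\alt^+(D)=d$ for every choice of the signs. Hence $f_{k-1}(K)\ge2^k\binom dk$, and
    \[
        s(K)\ge1+\sum_{k=1}^d2^k\binom dk=3^d.
    \]
    If $s(K)=3^d$, then every one of these inequalities is an equality. In particular $f_0(K)=2d$, so $K$ is the convex hull of a basis and its negative.
    Conversely, the cross-polytope has exactly $3^d$ nonempty faces.
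\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projections}]
    A linear image of a symmetric simple polytope is linearly isomorphic to an orthogonal projection of it.
    The polar of this projection is a section of a symmetric simplicial polytope, so Theorem~\ref{thm:sections} applies.
    A Minkowski sum of symmetric simple polytopes is a linear image of their product, which is again symmetric and simple.
\end{proof}

A polytope has at least as many chains of faces with any prescribed dimensions as the simplex of the same dimension.
Applied to the largest face of each chain, this shows that the polytopes of Theorem~\ref{thm:sections} dominate the cross-polytope in every entry of the flag vector.
So they also satisfy Kalai's two stronger conjectures from~\cite{Kalai}, which fail for general symmetric polytopes~\cite{SWZ}.

We do not know whether every symmetric polytope is tame. By Lemma~\ref{lem:tame-implies}, this would imply Conjecture~\ref{conj:kalai}.
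Tameness from below is enough, however, to let the polytopes of our two theorems be mixed.

\begin{theorem}
    Let $K_i\subset\R^{d_i}$, for $1\le i\le r$, be symmetric polytopes. Suppose that each of them either belongs to $\cG$ or is an arbitrary central section of a symmetric simplicial polytope.
    Let $1\le d\le d_1+\dots+d_r$. Then for almost all linear maps $T_i:\R^{d_i}\to\R^d$, the $d$-polytope
    \[
        K=\Conv(T_1K_1\cup\dots\cup T_rK_r)
    \]
    satisfies $s(K)\ge3^d$.
\end{theorem}

\begin{proof}
    Each $K_i$ is tame from below, by the proof of Theorem~\ref{thm:general-position} or by Proposition~\ref{prop:binomial}.
    By Proposition~\ref{prop:sum}, so is $S=K_1\oplus\dots\oplus K_r$.
    For almost all $T_1,\dots,T_r$, the subspace $E=\{(T_1^*y,\dots,T_r^*y):y\in\R^d\}$ has dimension $d$ and is in general position with respect to $S^\circ$.
    Then $K^\circ\cong S^\circ\cap E$, so \eqref{eq:carrier} identifies $\cF(K^\circ)$ with an up-set of $\cF(S^\circ)$.
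    By polarity, $\cF(K)$ is identified with a down-set of $\cF(S)$.
    Lemma~\ref{lem:restrict}\textit{(ii)} and Lemma~\ref{lem:tame-implies} finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACampo}
A.~A'Campo-Neuen.
\newblock On toric $h$-vectors of centrally symmetric polytopes.
\newblock {\em Arch. Math. (Basel)}, 87:217--226, 2006.

\bibitem{BL}
I.~B\'ar\'any and L.~Lov\'asz.
\newblock Borsuk's theorem and the number of facets of centrally symmetric polytopes.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 40:323--329, 1982.

\bibitem{CP}
G.~R. Chambers and E.~Portnoy.
\newblock A note on Kalai's $3^d$ conjecture.
\newblock {\em Electron. J. Combin.}, 33(3):P3.24, 2026.

\bibitem{Fan}
K.~Fan.
\newblock A generalization of Tucker's combinatorial lemma with topological applications.
\newblock {\em Ann. of Math.}, 56:431--437, 1952.

\bibitem{FHSZ}
R.~Freij, M.~Henze, M.~W. Schmitt, and G.~M. Ziegler.
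\newblock Face numbers of centrally symmetric polytopes produced from split graphs.
\newblock {\em Electron. J. Combin.}, 20(2):P32, 2013.

\bibitem{Guberman}
A.~Guberman.
\newblock A connection between the Mahler conjecture and floating bodies.
\newblock arXiv:2608.10994, 2026.

\bibitem{Kalai}
G.~Kalai.
\newblock The number of faces of centrally-symmetric polytopes.
\newblock {\em Graphs Combin.}, 5:389--391, 1989.

\bibitem{Mahler}
K.~Mahler.
\newblock Ein \"Ubertragungsprinzip f\"ur konvexe K\"orper.
\newblock {\em \v{C}asopis P\v{e}st. Mat. Fys.}, 68:93--102, 1939.

\bibitem{Matousek}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Springer, 2003.

\bibitem{OpenAI}
OpenAI.
\newblock The symmetric Mahler conjecture and its equality cases.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{SWZ}
R.~Sanyal, A.~Werner, and G.~M. Ziegler.
\newblock On Kalai's conjectures concerning centrally symmetric polytopes.
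\newblock {\em Discrete Comput. Geom.}, 41:183--198, 2009.

\bibitem{SW}
R.~Sanyal and M.~Winter.
\newblock Kalai's $3^d$ conjecture for unconditional and locally anti-blocking polytopes.
\newblock arXiv:2308.02909, 2023.

\bibitem{Stanley}
R.~P. Stanley.
\newblock On the number of faces of centrally-symmetric simplicial polytopes.
\newblock {\em Graphs Combin.}, 3:55--66, 1987.

\bibitem{Winter}
M.~Winter.
\newblock A relation between Mahler volume and flag number for convex polytopes.
\newblock arXiv:2610.09990, 2026.

\bibitem{Ziegler}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}

\end{document}
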